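\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cent}{\operatorname{cent}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\nb}{\bar{\nabla}}
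\numberwithin{equation}{section}

\begin{document}

\title[Flows by powers of Gauss curvature and support function]{Rounding a convex body by arbitrary powers of Gauss curvature and support function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider convex bodies in $\R^n$ that contract ($\alpha>0$) or expand ($\alpha<0$) with speed $h(h^{p-1}\cK)^{\alpha}$, where $h$ is the support function and $\cK$ is the Gauss curvature. For all $\alpha\ne0$ and $p\ge -n$, every smooth, strictly convex body has a translate whose normalized evolution converges smoothly to a ball ($p>-n$) or to an ellipsoid ($p=-n$). No symmetry or pinching is assumed.
\end{abstract}
\maketitle

\section{Introduction}
We work in $\R^n$, $n\ge2$, with origin $o$, unit ball $B$ and unit sphere $\Sn$. Volume is denoted by $V$, and $\omega_n=V(B)$. The uniform \emph{probability} measure on $\Sn$ is $\sigma$. Convex bodies are compact and have interior points, and $\cK^n_0$ consists of those for which $o$ is an interior point. Let $\cF^n$ be the class of convex bodies with $C^\infty$ boundary of positive Gauss curvature, and let $\cF^n_0=\cF^n\cap\cK^n_0$. We put $\tilde K=(\omega_n/V(K))^{1/n}K$.

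Fix real numbers $p$ and $\alpha\neq0$. We study families $\{K_t\}_{t\in[0,T)}\subset\cF_0^n$ whose support functions satisfy
\begin{equation}\label{flow}
\partial_th=-\sgn(\alpha)\,h\,\psi^{\alpha},\qquad \psi:=h^{p-1}\cK .
\end{equation}
The Gauss curvature $\cK$ is regarded as a function of the outer normal, and $T\le\infty$ is always maximal. Every parabolic flow whose speed is a power of $h$ times a non-zero power of $\cK$ has this form. The self-similar solutions are those with constant $\psi$. We call a solution \emph{asymptotically round} if, as $t\to T$, $\tilde K_t$ converges in the $C^\infty$-topology to $B$ when $p>-n$, and to an origin-centered ellipsoid when $p=-n$.

For $p=-n$ the equation commutes with $SL(n)$, and the family contains the centro-affine normal flows of Stancu \cite{Stancu}. Ivaki and Stancu \cite{IS} treated origin-symmetric bodies for $\frac1{n+1}\le\alpha<\frac1{n-1}$. Ivaki \cite{Ivaki15} treated origin-symmetric bodies of almost maximal volume product for $\frac1{n-1}\le\alpha<1$. Both papers obtain sequential convergence modulo $SL(n)$. For $p>-n$ and $\alpha>0$, Sheng and Yi \cite{SY1} proved convergence theorems that allow an anisotropic factor, and that require origin-symmetry when $p<n$. See \cite{DL,SY2} for related expanding flows, and \cite{Gerhardt} for expansion by powers of $\cK$ alone. For non-symmetric bodies and $p<n$, the results closest to ours are the following.

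\begin{thmA}[Ivaki {\cite[Theorems 1.1, 1.3 and A1]{Ivaki16}}]
Let $p=-n$. The solution is asymptotically round if $\alpha=-1$ and $o$ is the Santal\'o point of $K_0$, or if $\alpha=1$ and $o$ is the centroid of $K_0$.
\end{thmA}

\begin{thmB}[Bryan--Ivaki--Scheuer \cite{BIS}; \cite{Ivaki16} for $n=2$]
Let $\alpha=-1$, $-n<p\le n$ and $p\ne1$. If $\int u\,h_{K_0}^{p-1}d\sigma=0$, then the solution is asymptotically round.
\end{thmB}

\begin{thmC}[Andrews \cite{A96,A03}, Andrews--Guan--Ni \cite{AGN}, Brendle--Choi--Daskalopoulos \cite{BCD}]
Let $-n\le p<1$ and $\alpha=\frac1{1-p}$, so that the speed is $\cK^\alpha$. The solution is asymptotically round if $o$ is the point to which the bodies shrink.
\end{thmC}

In these theorems the correct origin is supplied by a special feature of the exponent: a conserved vector in Theorems A and B, and translation invariance in Theorem C. Our main result is that a correct origin exists for all exponents.

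\begin{theorem}\label{thm:main}
Let $n\ge2$, $p\ge-n$ and $\alpha\ne0$. Every $K\in\cF^n$ has an interior point $x$ such that the solution of \eqref{flow} with $K_0=K-x$ is asymptotically round.
\end{theorem}

We also determine how convergence can fail for an arbitrary origin. Let $w_K(u)=h_K(u)+h_K(-u)$ be the width, and for $o\in K$ set
\[m(K):=\min_{\Sn}\frac{h_K}{w_K}\in[0,\tfrac12].\]
This $GL(n)$-invariant number measures the distance from $o$ to $\partial K$.

\begin{theorem}\label{thm:dich}
Let $p\ge-n$, $p\ne1$, $\alpha\ne0$ and $K_0\in\cF^n_0$. Either the solution of \eqref{flow} is asymptotically round, or $m(K_t)\to0$ as $t\to T$.
\end{theorem}

Theorem A is a direct consequence; see Remark \ref{rem:A}. The next statement removes the pinching and the restrictions on $\alpha$ in \cite{Ivaki15,IS}, and it gives convergence to a single ellipsoid.

\begin{corollary}\label{cor:sym}
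Let $p\ge-n$ and $\alpha\ne0$. Suppose $K_0\in\cF_0^n$ is invariant under a subgroup of $O(n)$ that fixes no non-zero vector. Then the solution of \eqref{flow} is asymptotically round.
\end{corollary}

Neither the translation nor the bound on $p$ can be dropped from Theorem \ref{thm:main}.

\begin{theorem}\label{thm:sharp}
Let $\alpha\ne0$, $K\in\cF^n$, $x\in\inte K$ and $K_0=K-x$.
\begin{enumerate}
\item If $-n\le p<1$ and the solution is asymptotically round, then $x$ belongs to the heart of $K$ (Definition \ref{def:heart}), a compact subset of $\inte K$.
\item If $p<-n$ and $K$ is an ellipsoid other than a ball, then $\tilde K_t$ does not converge to $B$, even in the Hausdorff distance.
\end{enumerate}
\end{theorem}

We make no claim about the uniqueness of $x$ in Theorem \ref{thm:main}.

The point $x$ is found with Brouwer's theorem. The boundary condition comes from Aleksandrov reflection, in the parabolic form due to Chow and Gulliver \cite{CG}. Reflection also keeps the origin in the heart of the selected solution, a set introduced by Brasco, Magnanini and Salani \cite{BMS}. Initial data for a Gauss curvature flow were selected by a different topological argument, for $p<-n$, by Guang, Li and Wang \cite{GLW}. Our main step is Proposition \ref{prop:compact}: a body of bounded entropy that dissipates little entropy, and whose heart contains the origin, is nearly round. As in \cite{BG,Ivaki16}, limits are identified without uniform regularity estimates. The classification of self-similar solutions is quoted, not reproved.

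Sections \ref{sec:back}--\ref{sec:mono} contain the preparatory material. Proposition \ref{prop:compact} is proved in Section \ref{sec:compact}, and the origin is chosen in Section \ref{sec:origin}. Sections \ref{sec:haus} and \ref{sec:smooth} establish Theorems \ref{thm:main} and \ref{thm:dich}. The remaining statements are proved in Section \ref{sec:app}. Unless stated otherwise, $p\ge-n$.

\section{Background and notation}\label{sec:back}
\subsection{Differential geometry}
We compute in local orthonormal frames on $\Sn$, with connection $\nb$, and extend $h$ to $\R^n$ as a $1$-homogeneous function. The boundary point with normal $u$ is $Dh(u)$, and its length is $r=(h^2+|\nb h|^2)^{1/2}$. Put $\rr_{ij}=\nb_i\nb_jh+h\delta_{ij}$, with inverse $\rr^{ij}$. Then $\cK=1/\det\rr$, and $H=\sum_i\rr^{ii}$ is the mean curvature. The tensor $\nb_k\rr_{ij}$ is totally symmetric, and
\begin{equation}\label{commute}
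\nb_1\nb_1\rr_{ii}=\nb_i\nb_i\rr_{11}+\rr_{ii}-\rr_{11}.
\end{equation}

Equation \eqref{flow} is strictly parabolic on $\cF_0^n$. Hence each $K_0\in\cF_0^n$ has a unique maximal solution, $T$ is lower semicontinuous in $K_0$, and on compact time intervals the solution depends continuously on $K_0$ in the $C^\infty$-topology. If $h_0,h_1$ are solutions and $h_s=(1-s)h_0+sh_1$, then $z=h_1-h_0$ satisfies
\begin{equation}\label{linear}
\begin{gathered}
\partial_tz=a^{ij}(\nb_i\nb_jz+z\delta_{ij})+\zeta z,\\
\zeta=\big(|\alpha|(1-p)-\sgn\alpha\big)\int_0^1\psi[h_s]^\alpha ds,
\end{gathered}
\end{equation}
where $a^{ij}$ is smooth and positive definite. In particular, the comparison principle holds.

Let $G_p$ be the group of positive dilations if $p>-n$, and let $G_{-n}=GL(n)$. For $A\in G_p$ we have $\psi_{AK}(u)=c_A\psi_K(A^Tu/|A^Tu|)$ with a constant $c_A>0$. So $G_p$ maps solutions to solutions, up to a linear change of time. With $d_{\mathcal H}$ denoting the Hausdorff distance, set
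\[d_p(K):=\inf_{A\in G_p}d_{\mathcal H}(AK,B).\]

\subsection{Convex geometry}
Our general reference is \cite{Schneider}. The surface area measure $S_K$ depends weakly continuously on $K$, satisfies $\int u\,dS_K=0$, and is not concentrated on a closed hemisphere. For $o\in K$, the cone-volume probability measure is
\[d\mu_K=\frac{h_K\,dS_K}{nV(K)}.\]
For $A\in GL(n)$, the map $u\mapsto A^Tu/|A^Tu|$ pushes $\mu_{AK}$ forward to $\mu_K$.

If the centroid $\cent K$ is $o$, then $-K\subset nK$, that is, $m(K)\ge\frac1{n+1}$. By translation invariance this gives the first of the inequalities
\begin{equation}\label{width}
\int w_K\,dS_K\le n(n+1)V(K),\qquad \int w_K^{-n}d\sigma\le\frac{\omega_n}{2^nV(K)},
\end{equation}
valid for every convex body. The second is the Blaschke--Santal\'o inequality for $K-K$, combined with $V(K-K)\ge2^nV(K)$.

By John's theorem, a convex body $K\ni o$ can be written as $K=AL$, where $A$ is symmetric and positive definite, and $L\subset 2nB$ contains a ball of radius one. We call $L$ a \emph{John position} of $K$. Enclosing a subset of $2nB$ in a slab, and using linear invariance, we find
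\begin{equation}\label{nested}
K'\subset K\quad\Longrightarrow\quad w_{K'}\ge c_n\frac{V(K')}{V(K)}\,w_K .
\end{equation}

\begin{lemma}\label{lem:normal}
Let $L$ be a convex body with $o\in\partial L$, and let $N=\{u\in\Sn:h_L(u)=0\}$. There is $v\in N$ such that $u\cdot v>0$ for all $u\in N$. Moreover, $-\lambda v\in L$ for small $\lambda>0$.
\end{lemma}
\begin{proof}
The non-negative convex function $h_L$ vanishes on the convex hull of $N$. This hull misses $o$, since $y\cdot u<0$ for $y\in\inte L$ and $u\in N$. Take for $v$ the direction of its point nearest to $o$. The last claim holds because $h_L$ has a positive minimum on $\{u\in\Sn:u\cdot v\le0\}$.
\end{proof}

Quantities of the polar body $K^*$ carry a star. For $u^*=Dh(u)/r(u)$ we have $h^*(u^*)=1/r(u)$, $r^*(u^*)=1/h(u)$ and
\[\frac{\cK}{h^{n+1}}(u)\,\frac{\cK^*}{h^{*\,n+1}}(u^*)=1.\]
Along any smooth family, $(\partial_t\log h^*)(u^*)=-(\partial_t\log h)(u)$; see \cite[Section 2]{Ivaki16}. Thus, with $\beta=|\alpha|$, the bodies $K_t$ (if $\alpha>0$) or $K_t^*$ (if $\alpha<0$) solve
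\begin{equation}\label{contract}
\partial_th=-F,\qquad F=h^ar^b\cK^\beta .
\end{equation}
Here $(a,b)=(1+\beta(p-1),0)$ in the first case, and $(a,b)=(1-(n+1)\beta,(n+p)\beta)$ in the second.

We shall use two deeper results.

\begin{fact}[Caffarelli {\cite[Theorem 1]{C1}}]\label{fact:caff}
Let $\phi\ge0$ be a convex function on an open ball, whose Monge--Amp\`ere measure lies between two positive multiples of Lebesgue measure. If $\{\phi=0\}$ contains more than one point, then it has no extreme point in the ball.
\end{fact}

\begin{fact}\label{fact:class}
Suppose $L\in\cK_0^n$, $V(L)=\omega_n$ and $dS_L=c\,h_L^{p-1}d\sigma$ with $c>0$. If $p=-n$, then $L$ is an origin-centered ellipsoid. If $p=1$, then $L$ is a translate of $B$. For all other $p>-n$, $L=B$.
\end{fact}
Indeed, $L\in\cF_0^n$ by \cite{C1,C2}; see \cite[Fact 8.1]{Ivaki16}. The case $p=-n$ is then \cite[Theorem 10.5.1]{Schneider}, and the case $-n<p<1$ is \cite{BCD} (\cite{A03} for $n=2$). The case $p=1$ is Minkowski's uniqueness theorem, and the case $p>1$ follows from the $L_p$ Minkowski inequality \cite{Lutwak}.

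\section{Entropy and balanced bodies}
For $K\in\cF_0^n$, let $\nu_K$ be the probability measure proportional to $h_K^pd\sigma$, and put
\[X=\frac{d\nu_K}{d\mu_K}=\frac{\psi}{\int\psi\,d\mu_K}.\]

\begin{definition}
The \emph{entropy} and the \emph{dissipation} of $K$ are
\[\cE(K)=\frac1p\log\int h_K^p\,d\sigma-\frac1n\log\frac{V(K)}{\omega_n},\qquad
\cD(K)=\frac{\int|X-1||X^\alpha-1|\,d\mu_K}{\int X^\alpha d\mu_K}.\]
For $p=0$ the first term of $\cE$ means $\int\log h_K\,d\sigma$.
\end{definition}
Both functionals are $G_p$-invariant. The entropy is the usual one for such flows; compare \cite{A97,AGN,Ivaki16,SY1}. From $h_K\ge m(K)w_K$, Jensen's inequality and \eqref{width} we get
\begin{equation}\label{Elower}
\cE(K)\ge\log(2m(K)).
\end{equation}

\begin{lemma}\label{lem:TV}
If $\cD(K_i)\to0$, then $\nu_{K_i}-\mu_{K_i}\to0$ in total variation.
\end{lemma}
\begin{proof}
Put $g(s)=|s-1||s^\alpha-1|$ and $J=\int g(X)d\mu_K$. For all $s>0$ and $\varepsilon>0$,
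\[s^\alpha\le2+C_\alpha g(s),\qquad |s-1|\le\varepsilon+C_{\alpha,\varepsilon}\,g(s).\]
The first inequality gives $J\le(2+C_\alpha J)\cD$, so $J\to0$. The second then gives $\int|X-1|d\mu_{K_i}\to0$.
\end{proof}

\begin{definition}[cf.\ \cite{BMS}]\label{def:heart}
For $K\in\cF^n$ and $v\in\Sn$, let $\cR_K(v)$ be the maximum of $y\cdot v$ over the midpoints $y$ of the chords $K\cap\ell$, where $\ell$ is a line parallel to $v$ that meets $K$. The \emph{heart} of $K$ is $\{x:x\cdot v\le\cR_K(v)\text{ for all }v\}$. We call $K$ \emph{balanced} if its heart contains $o$, that is, if $\cR_K\ge0$.
\end{definition}

Clearly $\cR_{K-x}(v)=\cR_K(v)-x\cdot v$. By Fubini's theorem,
\begin{equation}\label{cent}
\cent K\cdot v\le\cR_K(v).
\end{equation}
Let $R_v$ denote the reflection in $v^\perp$.

\begin{lemma}\label{lem:fold}
Let $K\in\cF^n$.
\begin{enumerate}
\item $\cR_K(v)\le-c$ if and only if $h_K(R_vu)-h_K(u)\ge2c\,u\cdot v$ whenever $u\cdot v\ge0$.
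\item There is $\delta>0$ such that $\cR_K\le h_K-2\delta$ on $\Sn$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $K=\{y+sv:-g(y)\le s\le f(y)\}$, where $y$ ranges over the projection of $K$ to $v^\perp$ and $f,g$ are concave. For $\xi\perp v$,
\[h_K(\xi+v)=\max_y(\xi\cdot y+f(y)),\qquad h_K(\xi-v)=\max_y(\xi\cdot y+g(y)).\]
By Legendre duality, $f\le g-2c$ is equivalent to $h_K(\xi+v)\le h_K(\xi-v)-2c$ for all $\xi\perp v$. This proves (1), and it shows that
\[\cR_K(v)=\frac12\sup_{\xi\perp v}\int_{-1}^1Dh_K(\xi+sv)\cdot v\,ds.\]
The integrand is at most $h_K(v)$. For $s<0$ it is at most $h_K(v)-4\delta$, where
\[4\delta=\min\{h_K(v')-Dh_K(u)\cdot v':u,v'\in\Sn,\ u\cdot v'\le0\}.\]
This minimum is positive because each boundary point has only one unit normal.
\end{proof}

\section{Long-time existence}
The auxiliary functions in the next lemma are adapted from earlier work. Those for (1) and (2) go back to Tso \cite{Tso}, that for (3) to Smoczyk \cite{Smoczyk} (see also \cite{Ivaki15}), and that for (4) to Li--Sheng--Wang \cite{LSW}.

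\begin{lemma}\label{lem:est}
Let $h$ solve \eqref{contract} on $[0,t_1]$, with $\Lambda^{-1}\le h\le\Lambda$. There are $C,t_0>0$, depending only on $n,a,b,\beta,\Lambda$, such that for $0<t\le t_1$:
\begin{enumerate}
\item $F\le C(1+t^{-\theta})$, where $\theta=\frac{\beta(n-1)}{1+\beta(n-1)}<1$;
\item $1/F\le C\big(t+1/\min F(\cdot,0)\big)$;
\item $CtF\ge\min h(\cdot,0)-h$, provided $t\le t_0$;
\item $\rr_{ij}\le C(1+t^{-1})\delta_{ij}$, provided also $\Lambda^{-1}\le F\le\Lambda$ on $[0,t_1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\Lambda^{-1}\le r\le\Lambda$. Consider the operator
\[\cP=\partial_t-\beta F\rr^{ij}\nb_i\nb_j+bFr^{-2}\,\nb h\cdot\nb .\]
Differentiation gives
\begin{align*}
\cP F&=F^2\big(\beta H-a/h-bh/r^2\big),\\
\cP h&=F\big(\beta Hh-1-\beta(n-1)+b|\nb h|^2/r^2\big).
\end{align*}
Hence $|\cP F-\beta HF^2|\le C_0F^2$ and $|\cP h-\beta HFh|\le C_0F$.

Let $Q=F/(h-\varepsilon)$ with $\varepsilon\in\{0,\frac1{2\Lambda}\}$. At a spatial critical point of $Q$,
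\[|\cP Q+\varepsilon\beta HQ^2|\le CQ^2.\]
Also $H\ge(n-1)\cK^{\frac1{n-1}}\ge cQ^{\frac1{\beta(n-1)}}$. For $\varepsilon=\frac1{2\Lambda}$ we obtain $Q_{\max}'\le CQ_{\max}^2-cQ_{\max}^{1+1/\theta}$, which yields (1). For $\varepsilon=0$ we obtain $Q_{\min}'\ge-CQ_{\min}^2$, which yields (2).

The function $Z=h-\min h(\cdot,0)+2C_0tF$ is non-negative at $t=0$, and
\[\cP Z-\beta HFZ\ge C_0F(1-2C_0tF).\]
By (1), the right-hand side is non-negative for $t\le t_0$, if $t_0$ is small. The maximum principle gives (3).

For (4), put $q=r^2/2$. Then
\[\nb_iq=\rr_{ik}\nb_kh,\qquad\nb_i\nb_jq=\nb h\cdot\nb\rr_{ij}+\rr_{ik}\rr_{kj}-h\rr_{ij}.\]
Let $\lambda$ be the largest eigenvalue of $\rr$. The upper bound on $F$ gives $\lambda\ge c$. Using $\log F=a\log h+\frac b2\log(2q)-\beta\log\det\rr$, we find
\[\cP q=F\big((\beta(n-1)-1)h-a|\nb h|^2/h-\beta\operatorname{tr}\rr\big)\le F(C-\beta\lambda).\]
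At a spatial maximum of $W=\log\lambda+Mq$, diagonalize $\rr$ with $\rr_{11}=\lambda$, and extend the frame by parallel transport along radial geodesics. We have $\partial_t\rr_{11}=-\nb_1\nb_1F-F\le-F\nb_1\nb_1\log F$. Furthermore, by \eqref{commute},
\begin{align*}
\nb_1\nb_1\log\det\rr&=\sum_i\rr^{ii}\nb_i\nb_i\rr_{11}+n-1-\lambda H-\sum_{i,j}\rr^{ii}\rr^{jj}(\nb_1\rr_{ij})^2,\\
\nb_1\nb_1\log(h^ar^b)&=br^{-2}\,\nb h\cdot\nb\rr_{11}+O(\lambda^2).
\end{align*}
Keeping only the terms with $j=1$ in the double sum gives
\[\cP\rr_{11}\le F\Big(C\lambda^2-\frac\beta\lambda\sum_i\rr^{ii}(\nb_i\rr_{11})^2\Big),\qquad\text{so}\qquad\cP\log\rr_{11}\le CF\lambda .\]
For large $M$ we conclude that $W_{\max}'\le C-c\,e^{W_{\max}}$. This implies (4).
\end{proof}

Positive upper and lower bounds for $h$ and $F$, together with (4), make \eqref{contract} uniformly parabolic. The equation is concave in $\nb^2h$. So the estimates of Krylov \cite{Krylov} and Schauder bound all derivatives of $h$ away from the initial time.

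Define the \emph{normalized time}, and a second increasing quantity, by
\[\tau(t)=\frac1n\left|\log\frac{V(K_t)}{V(K_0)}\right|,\qquad
\Theta(K)=\begin{cases}1/\min h_K&\text{if }\alpha>0,\\ \max h_K&\text{if }\alpha<0.\end{cases}\]

\begin{proposition}\label{prop:long}
Along \eqref{flow}, $\Theta(K_t)$ increases strictly to $\infty$ as $t\to T$. If $\alpha<0$, or if $\limsup_{t\to T}m(K_t)>0$, then also $\tau(t)\to\infty$.
\end{proposition}
\begin{proof}
Since $\max h=1/\min h^*$, the first claim says that $\min h$ decreases strictly to $0$ along a maximal solution of \eqref{contract}. Strict monotonicity is clear. If $T=\infty$, compare with an origin-centered ball containing the initial body; its radius tends to $0$. If $T<\infty$ and $\min h$ had a positive limit, Lemma \ref{lem:est}(1), (2), (4) would extend the solution past $T$.

If $\alpha<0$, the bodies contain a fixed ball and have diverging diameter, so $V(K_t)\to\infty$. If $\alpha>0$ and $m(K_{t_i})\ge c>0$ with $t_i\to T$, then the minimal width of $K_{t_i}\subset K_0$ tends to $0$. So $V(K_t)\to0$.
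\end{proof}

\begin{lemma}\label{lem:smoothing}
Let $\rho(t)B$ be the solution of \eqref{flow} with $\rho(0)=1$. There is $t_0>0$ with the following property. If $K_t^i$ are solutions with $d_{\mathcal H}(K_0^i,B)\to0$, then they exist on $[0,t_0]$ for large $i$, and their support functions converge to $\rho$ uniformly on $[0,t_0]$ and in $C^\infty$ on $[t_0/2,t_0]$.
\end{lemma}
\begin{proof}
Polarity is continuous on $\cF_0^n$ in both topologies, so we may work with \eqref{contract}. Take $t_0$ from Lemma \ref{lem:est} with $\Lambda=2$, and decrease it so that $\rho(t_0)>1/2$. Comparison with balls and Proposition \ref{prop:long} give existence and uniform convergence. Since $\rho(t_0/4)<1$, parts (1) and (3) of Lemma \ref{lem:est} bound $F$ between positive constants on $[t_0/4,t_0]$ for large $i$. Part (4), applied from time $t_0/4$, and the higher estimates complete the proof.
\end{proof}

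\section{Monotonicity along the flow}\label{sec:mono}
\begin{lemma}\label{lem:mono}
For every real $p$, along \eqref{flow},
\[\frac{d\tau}{dt}=\int\psi^\alpha d\mu_{K_t},\qquad\frac{d}{d\tau}\cE(K_t)=-\cD(K_t).\]
\end{lemma}
\begin{proof}
We have $\frac1n\frac d{dt}\log V=\int\partial_t\log h\,d\mu$, which gives the first formula. Next,
\[\frac{d\cE}{dt}=\int\partial_t\log h\,(d\nu-d\mu)=-\sgn(\alpha)\int\psi^\alpha(X-1)\,d\mu .\]
Divide by $d\tau/dt$ and use $\int(X-1)d\mu=0$.
\end{proof}

\begin{lemma}\label{lem:reflect}
If $\cR_{K_0}(v)<0$, then $\cR_{K_t}(v)<0$ for all $t<T$. Consequently, a solution that is balanced at some time is balanced at all earlier times.
\end{lemma}
\begin{proof}
Let $\cR_{K_0}(v)=-c$. Since $h\circ R_v$ also solves \eqref{flow}, the function $z=h\circ R_v-h$ satisfies \eqref{linear}. It vanishes on $v^\perp$. The function $u\cdot v$ is annihilated by $\nb_i\nb_j+\delta_{ij}$. By Lemma \ref{lem:fold}(1) and the maximum principle on the hemisphere $\{u\cdot v\ge0\}$,
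\begin{equation}\label{barrier}
z(u,t)\ge2c\exp\Big(\int_0^t\min_{\Sn}\zeta(\cdot,s)\,ds\Big)\,u\cdot v
\end{equation}
on this hemisphere. Apply Lemma \ref{lem:fold}(1) again.
\end{proof}

\section{Bodies with small dissipation}\label{sec:compact}
\begin{lemma}\label{lem:diam}
Let $p>-n$. Suppose $K_i\in\cF_0^n$, $V(K_i)=\omega_n$, $\sup_i\cE(K_i)<\infty$ and $\cD(K_i)\to0$. Then the bodies $K_i$ are uniformly bounded.
\end{lemma}
\begin{proof}
Suppose that, along a subsequence, $\ell_ie_i\in K_i$ with $|e_i|=1$ and $\ell_i\to\infty$. Write $h_i,w_i,\mu_i,\nu_i$ for the data of $K_i$.

\emph{Case $p>0$.} The inequality $h_i(u)\ge\ell_i\max\{u\cdot e_i,0\}$ contradicts the entropy bound.

\emph{Case $-n<p<0$.} Let $\varepsilon=\frac1{4(n+1)}$. By \eqref{width}, $\mu_i\{h_i\le\varepsilon w_i\}\le\frac14$. Lemma \ref{lem:TV} gives $\nu_i\{h_i>\varepsilon w_i\}\ge\frac12$ for large $i$. Together with the entropy bound, this yields
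\[0<c\le\int h_i^p\,d\sigma\le2\varepsilon^p\int w_i^p\,d\sigma .\]
We conclude as in \cite{CW}. By \eqref{width}, the functions $w_i^p$ are bounded in $L^{n/|p|}$, hence uniformly integrable. They tend to $0$ in measure, since $w_i(u)\ge\ell_i|u\cdot e_i|$. So their integrals tend to $0$, a contradiction.

\emph{Case $p=0$.} We use a linear blow-down; compare \cite{BS}. Write $K_i=A_iL_i$ with $L_i$ a John position. Then $\|A_i\|\to\infty$ and $\det A_i\le1$. Along a subsequence, $L_i$ converges to a convex body $L\ni o$, and $A_i/\|A_i\|$ converges to a non-zero singular symmetric matrix $A$. Put $E=A\R^n$ and $P=AL$.

By Lemma \ref{lem:TV}, $\mu_i\to\sigma$ in total variation. Hence $\mu_L$ is the image of $\sigma$ under $u\mapsto Au/|Au|$. In particular, $\mu_L$ is concentrated on $E$, and $h_P(u)=h_L(Au)>0$ for $\sigma$-almost every $u$. For $y\in L$ we have, with absolutely convergent integrals,
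\begin{equation}\label{p0}
nV(L)\int\frac{Ay\cdot u}{h_P(u)}d\sigma=\int_{\{h_L>0\}}y\cdot u\,dS_L=-\int_{\{h_L=0\}}y\cdot u\,dS_L\ge0.
\end{equation}
Suppose $o$ is on the relative boundary of $P$. Lemma \ref{lem:normal}, applied in $E$, gives a unit vector $v$ and $\lambda>0$ with $h_P(v)=0$ and $-\lambda v\in P$. We now use an observation of Guan and Ni \cite{GN}. Since $P\subset\{y:y\cdot v\le0\}$, we have $h_P(u)\le h_P(R_vu)$ for $u\cdot v>0$, strictly near $v$. So $\int u\cdot v/h_P\,d\sigma>0$. This contradicts \eqref{p0} with $Ay=-\lambda v$.

Thus $o$ lies in the relative interior of $P$, which is $A(\inte L)$. Hence there is a non-zero $y\in L\cap\ker A$. For $S_L$-almost every $u$, either $u\in E$ or $h_L(u)=0$. In both cases $y\cdot u\le0$. So $S_L$ is concentrated on a closed hemisphere, which is impossible.
\end{proof}

\begin{lemma}\label{lem:interior}
Let a convex body $L$ be the Hausdorff limit of balanced bodies $K_i\in\cF_0^n$. If $dS_L=c\,h_L^{p-1}d\sigma$ on $\{h_L>0\}$ for some $c>0$, then $o\in\inte L$.
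\end{lemma}
\begin{proof}
Suppose $o\in\partial L$, and take $v$ from Lemma \ref{lem:normal}. Each $K_i$ has a chord $[a_i,b_i]$ parallel to $v$ with $(a_i+b_i)\cdot v\ge0$. Since $h_L(v)=0$, along a subsequence both endpoints converge to the same point $y\in L\cap v^\perp$. The line $y+\R v$ misses $\inte L$, for otherwise the lengths of these chords would be bounded below. Therefore $L$ has an outer unit normal $u_0\perp v$ at $y$. By the choice of $v$, $h_L(u_0)>0$.

The normal cone $\mathcal C=\{u\in\R^n:h_L(u)=y\cdot u\}$ is closed and convex, and it contains no line. So it is the convex hull of its extreme rays. It contains $v$ and $u_0$. As $y\cdot u_0>0$, some extreme ray is spanned by a unit vector $e$ with $h_L(e)=y\cdot e>0$. Consider
\[\phi(\xi)=h_L(e+\xi)-y\cdot(e+\xi)\ge0,\qquad\xi\in e^\perp .\]
The Monge--Amp\`ere measure of $\phi$ corresponds to $(u\cdot e)\,dS_L(u)$ under $u=(e+\xi)/|e+\xi|$. Near $\xi=0$ it therefore lies between positive multiples of Lebesgue measure. The zero set of $\phi$ is $\{\xi:e+\xi\in\mathcal C\}$. This convex set has more than one point because $\dim\mathcal C\ge2$, and $0$ is an extreme point of it. This contradicts Fact \ref{fact:caff}.
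\end{proof}

\begin{proposition}\label{prop:compact}
Suppose $K_i\in\cF_0^n$, $\sup_i\cE(K_i)<\infty$ and $\cD(K_i)\to0$. Assume either that all $K_i$ are balanced, or that $p\ne1$ and $\inf_im(K_i)>0$. Then $d_p(K_i)\to0$. In particular, $m(K_i)\to\frac12$.
\end{proposition}
\begin{proof}
It suffices to prove this along a subsequence. Scale so that $V(K_i)=\omega_n$. If $p>-n$, the bodies are bounded by Lemma \ref{lem:diam}. If $p=-n$, we replace them by bounded $SL(n)$-images; in this case neither of the two alternative assumptions will be used. So we may assume $K_i\to L$, where $o\in L$ and $V(L)=\omega_n$.

By Lemma \ref{lem:TV}, $\nu_{K_i}\to\mu_L$ weakly. On the open set $U=\{h_L>0\}$ we have $h_{K_i}^p\to h_L^p$ locally uniformly, and $\mu_L(U)=1$. Testing with continuous functions compactly supported in $U$, we see that $\int h_{K_i}^pd\sigma$ has a finite positive limit, and that
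\[dS_L=c\,h_L^{p-1}d\sigma\quad\text{on }U,\qquad c>0.\]

We claim that $o\in\inte L$. If $p=-n$, the polar bodies $K_i^*$ contain a fixed ball and have bounded volumes $\omega_n\int h_{K_i}^{-n}d\sigma$. They are therefore bounded, which proves the claim. If $p>-n$, it follows from Lemma \ref{lem:interior} in the balanced case, and from $m(L)>0$ in the other case.

Fact \ref{fact:class} now finishes the proof unless $p=1$. In that case $L=B+x$ and the $K_i$ are balanced. Any limit of midpoints of chords of $K_i$ parallel to $v$ lies in $x+v^\perp$. Thus $x\cdot v\ge0$ for all $v$, and $x=o$.
\end{proof}

\section{Choosing the origin}\label{sec:origin}
\begin{proposition}\label{prop:origin}
Every $K\in\cF^n$ has an interior point $x$ such that, for the solution starting from $K-x$, all $K_t$ are balanced, $\cE(K_t)$ is bounded below, and $\tau(t)\to\infty$ as $t\to T$.
\end{proposition}
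\begin{proof}
Take $\delta$ from Lemma \ref{lem:fold}(2), smaller than all principal radii of $K$. Then $h_K-\delta$ is the support function of a body $\Omega\in\cF^n$ contained in $\inte K$. For $x\in\Omega$, let $K_t^x$, $0\le t<T(x)$, be the solution starting from $K-x$.

\emph{Step 1.} Let $j>\max_{x\in\Omega}\Theta(K-x)$ be an integer. By Proposition \ref{prop:long}, there is exactly one time $t_j(x)$ at which $\Theta(K_t^x)=j$. Strict monotonicity and continuous dependence show that $t_j$ is continuous. Hence so is
\[Y_j:\Omega\to\R^n,\qquad Y_j(x)=\cent K^x_{t_j(x)}.\]
If $x\in\partial\Omega$ has outer normal $v$, then $\cR_{K-x}(v)=\cR_K(v)-h_K(v)+\delta<0$. Lemma \ref{lem:reflect} and \eqref{cent} give $Y_j(x)\cdot v<0$.

Let $\pi$ be the nearest point projection onto $\Omega$. By Brouwer's theorem, $x\mapsto\pi(x+Y_j(x))$ has a fixed point $x_j$. There $Y_j$ is either zero or an outer normal vector of $\Omega$. The second possibility was just excluded, so $Y_j(x_j)=o$.

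Write $K^j_t=K_t^{x_j}$ and $T_j=t_j(x_j)$. The body $K^j_{T_j}$ has its centroid at $o$. So it is balanced, and $m(K^j_{T_j})\ge\frac1{n+1}$. By Lemmas \ref{lem:mono}, \ref{lem:reflect} and by \eqref{Elower}, for $t\le T_j$,
\begin{equation}\label{approx}
K_t^j\text{ is balanced},\qquad E_-:=\log\tfrac2{n+1}\le\cE(K_t^j)\le E_+:=\max_{x\in\Omega}\cE(K-x).
\end{equation}

\emph{Step 2.} Suppose $\alpha>0$. We show that $m(K_t^j)\ge c>0$ for $t\le T_j$, with $c$ independent of $j$ and $t$. Since $\frac1{n+1}<\frac12$, Proposition \ref{prop:compact} provides $\eta>0$ such that $\cD\ge\eta$ for all balanced bodies in $\cF_0^n$ with $\cE\le E_+$ and $m\le\frac1{n+1}$.

Assume $m(K_t^j)<\frac1{n+1}$, and let $s\in(t,T_j]$ be the first later time with $m(K_s^j)=\frac1{n+1}$. Lemma \ref{lem:mono} and \eqref{approx} give
\[\eta\,(\tau(s)-\tau(t))\le E_+-E_- .\]
So $V(K_s^j)/V(K_t^j)$ has a uniform positive lower bound. Since $K_s^j\subset K_t^j$, \eqref{nested} yields
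\[h_{K_t^j}\ge h_{K_s^j}\ge\frac{w_{K_s^j}}{n+1}\ge c\,w_{K_t^j}.\]

\emph{Step 3.} Pass to a subsequence with $x_j\to x\in\Omega$, and fix $t<T(x)$. Then $K_t^j\to K_t^x$ smoothly. In particular $\Theta(K_t^j)$ stays bounded, so $t<T_j$ for large $j$. The integral formula in the proof of Lemma \ref{lem:fold} shows that $\cR_K$ is continuous with respect to the $C^1$-norm of $h_K$. Hence \eqref{approx} holds for $K_t^x$. If $\alpha>0$, then also $m(K_t^x)\ge c$. For either sign of $\alpha$, Proposition \ref{prop:long} gives $\tau\to\infty$.
\end{proof}

\section{Convergence in the Hausdorff distance}\label{sec:haus}
\begin{lemma}\label{lem:haus}
Consider a solution with $\tau(t)\to\infty$ and $\inf_t\cE(K_t)>-\infty$, and let $t_i\to T$. Assume either that all $K_t$ are balanced, or that $p\ne1$ and $\inf_im(K_{t_i})>0$. Then $d_p(K_{t_i})\to0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:mono}, $\int_0^\infty\cD\,d\tau<\infty$. Hence there are $s_i\ge t_i$ with $\tau(s_i)-\tau(t_i)\to0$ and $\cD(K_{s_i})\to0$. The bodies $K_{s_i}$ and $K_{t_i}$ are nested, and the ratio of their volumes tends to $1$. Consequently, for any $A_i\in GL(n)$, if one of the sequences $A_iK_{s_i}$, $A_iK_{t_i}$ converges to a convex body, then the other converges to the same body. Indeed, the other sequence is bounded, and each of its limits is nested with that body and has the same volume.

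Applying this to convergent subsequences of John positions of $K_{t_i}$, we get $m(K_{s_i})-m(K_{t_i})\to0$. So Proposition \ref{prop:compact} applies to $K_{s_i}$. It gives $A_i\in G_p$ with $A_iK_{s_i}\to B$, and therefore $A_iK_{t_i}\to B$.
\end{proof}

\section{Convergence in the $C^\infty$-topology and proofs of Theorems \ref{thm:main}, \ref{thm:dich}}\label{sec:smooth}
\begin{proposition}\label{prop:smooth}
If $\tau(t)\to\infty$ and $d_p(K_t)\to0$ as $t\to T$, then the solution is asymptotically round.
\end{proposition}
\begin{proof}
\emph{Step 1.} Let $t_i\to T$. With $\rho$ and $t_0$ as in Lemma \ref{lem:smoothing}, define $s_i<t_i$, for large $i$, by
\[\tau(t_i)-\tau(s_i)=|\log\rho(3t_0/4)|.\]
Then $s_i\to T$, so $A_iK_{s_i}\to B$ for some $A_i\in G_p$. The solution starting from $A_iK_{s_i}$ passes through $A_iK_{t_i}$. Comparing volumes and using the uniform convergence in Lemma \ref{lem:smoothing}, we see that it does so at a time tending to $3t_0/4$. That lemma therefore gives
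\begin{equation}\label{modG}
A_iK_{t_i}\to B\quad\text{in }C^\infty .
\end{equation}
For $p>-n$ the $A_i$ are dilations, and the proof is complete. From now on $p=-n$, and we must control the maps $A_i$.

\emph{Step 2.} We claim that, for $t$ near $T$,
\begin{equation}\label{loj}
\cE(K_t)\le C\,\cD(K_t),\qquad\|X-1\|_\infty\le C\,\cD(K_t)^{1/4}.
\end{equation}
It suffices to find such a constant along the tail of any given sequence $t_i\to T$. All terms are $GL(n)$-invariant, so we may use the bodies in \eqref{modG}.

Let $\Pi$ be the $L^2$-projection onto the spherical harmonics of degrees $0$ and $2$. For symmetric matrices $A$, consider $(A,h)\mapsto\Pi(h\circ A-1)$. Its derivative in $A$ at $(\mathrm{Id},h_B)$ sends $M$ to the function $u\cdot Mu$, and this is an isomorphism. By the implicit function theorem, we can modify $A_i$ by matrices tending to the identity so that $f=h_{A_iK_{t_i}}-1$ satisfies $\Pi f=0$. We still have $f\to0$ and $X\to1$ in $C^\infty$. Now
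\[\log\psi=-(\bar\Delta f+2nf)+O(f^2+|\nb^2f|^2).\]
The kernel of $\bar\Delta+2n$ consists of the harmonics of degree $2$. Also, $\bar\Delta f+2nf$ has mean zero, and $\log X-\log\psi$ is constant. So for large $i$,
\[C\,\cD^{1/2}\ge\|\log X\|_{L^2}\ge\|\bar\Delta f+2nf\|_{L^2}-o(1)\|f\|_{W^{2,2}}\ge c\|f\|_{W^{2,2}}.\]
Since $f$ has mean zero, both $\int h^{-n}d\sigma$ and $V/\omega_n=\int h\det\rr\,d\sigma$ equal $1+O(\|f\|^2_{W^{2,2}})$. This proves the first inequality in \eqref{loj}. The second follows from Sobolev embedding and interpolation:
\[\|X-1\|_\infty\le C\|X-1\|_{L^2}^{1/2}\|X-1\|_{W^{2n,2}}^{1/2}\le C\,\cD^{1/4}.\]

\emph{Step 3.} The entropy decreases to $\cE(B)=0$. By \eqref{loj} and Lemma \ref{lem:mono}, $\cE\le Ce^{-c\tau}$. Hence $\int_k^{k+1}\cD\,d\tau\le Ce^{-ck}$, and H\"older's inequality gives $\int_0^\infty\cD^{1/4}d\tau<\infty$. For large $\tau$,
\[|\partial_\tau\log h_{\tilde K_t}|=\Big|\frac{X^\alpha}{\int X^\alpha d\mu}-1\Big|\le C\,\cD^{1/4}.\]
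So $\log h_{\tilde K_t}$ converges uniformly, and $\tilde K_t$ has a Hausdorff limit $K_\infty\in\cK_0^n$.

Given $t_i\to T$, \eqref{modG} provides linear maps $A_i'$ with $A_i'\tilde K_{t_i}\to B$ smoothly. These maps and their inverses are now bounded. Thus a subsequence of $\tilde K_{t_i}$ converges smoothly to an origin-centered ellipsoid, which must be $K_\infty$. As the sequence was arbitrary, $\tilde K_t\to K_\infty$ in $C^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $x$ by Proposition \ref{prop:origin}. Lemma \ref{lem:haus} gives $d_p(K_t)\to0$, and Proposition \ref{prop:smooth} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
Suppose $\limsup_{t\to T}m(K_t)>0$. Then $\tau\to\infty$ by Proposition \ref{prop:long}. The entropy is bounded below by \eqref{Elower} and its monotonicity. By Lemma \ref{lem:haus}, the only positive limit point of $m(K_t)$ as $t\to T$ is $\frac12$. Since $m(K_t)$ is continuous, its limit points form an interval, so $m(K_t)\to\frac12$. Lemma \ref{lem:haus} now gives $d_p(K_t)\to0$, and Proposition \ref{prop:smooth} applies.
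\end{proof}

\section{Applications and sharpness}\label{sec:app}
\begin{proof}[Proof of Corollary \ref{cor:sym}]
By uniqueness, every $K_t$ is invariant under the group, so $\cent K_t=o$. Thus $K_t$ is balanced and $m(K_t)\ge\frac1{n+1}$. Apply \eqref{Elower}, Proposition \ref{prop:long}, Lemma \ref{lem:haus} and Proposition \ref{prop:smooth}.
\end{proof}

\begin{remark}\label{rem:A}
For $p=-n$ and $\alpha=-1$, the vector $\int u\,h^{-n-1}d\sigma$ is constant in time, because $\int u\,dS_{K_t}=0$; this was observed in \cite{Ivaki16}. If it vanishes, then $\cent K_t^*=o$, so $m(K_t)=m(K_t^*)\ge\frac1{n+1}$. Theorem \ref{thm:dich} then gives the first half of Theorem A. The second half follows by polarity.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) The heart is a compact subset of $\inte K$ by Lemma \ref{lem:fold}(2). Suppose $\tilde K_t$ converges smoothly to an origin-centered ball or ellipsoid $L$, and that $\cR_{K_0}(v)<0$ for some $v$. By Proposition \ref{prop:long}, $\tau\to\infty$.

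By \eqref{barrier}, $h_L\circ R_v-h_L\ge0$ on the hemisphere $\{u\cdot v\ge0\}$. The map $-R_v$ preserves this hemisphere and, since $h_L$ is even, it reverses the sign of that function. Hence $R_vL=L$. After normalization, both $h$ and $h\circ R_v$ thus converge smoothly to $h_L$, and $\psi_L$ is constant. Formula \eqref{linear} and Lemma \ref{lem:mono} give
\[\zeta=\big(|\alpha|(1-p)-\sgn\alpha+o(1)\big)\frac{d\tau}{dt}\]
uniformly on $\Sn$. Since $\tilde K_t$ is a fixed multiple of $e^{\sgn(\alpha)\tau}K_t$, \eqref{barrier} yields
\[h_{\tilde K_t}(-v)-h_{\tilde K_t}(v)\ge c\,e^{(|\alpha|(1-p)+o(1))\tau}\to\infty,\]
a contradiction. So $K-x$ is balanced, which means that $x$ is in the heart of $K$.

(2) Center $K$ at $o$ and scale it to volume $\omega_n$. The function $x\mapsto\int h_{K-x}^pd\sigma$ is even and convex. Since $p<-n$ and $h_K$ is not constant, Jensen's inequality gives
\[\cE(K-x)\le\cE(K)<-\frac1n\log\int h_K^{-n}d\sigma=0=\cE(B).\]
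By Lemma \ref{lem:mono}, $\cE(\tilde K_t)\le\cE(K-x)<0$ for all $t$. Since $\cE$ is continuous at $B$ in the Hausdorff distance, $\tilde K_t$ cannot converge to $B$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A96} B. Andrews, \emph{Contraction of convex hypersurfaces by their affine normal}, J. Differential Geom. 43 (1996), 207--230.
\bibitem{A97} B. Andrews, \emph{Monotone quantities and unique limits for evolving convex hypersurfaces}, Int. Math. Res. Not. (1997), 1001--1031.
\bibitem{A03} B. Andrews, \emph{Classification of limiting shapes for isotropic curve flows}, J. Amer. Math. Soc. 16 (2003), 443--459.
\bibitem{AGN} B. Andrews, P. Guan, L. Ni, \emph{Flow by powers of the Gauss curvature}, Adv. Math. 299 (2016), 174--201.
\bibitem{BG} K. J. B\"or\"oczky, P. Guan, \emph{Anisotropic flow, entropy and $L^p$-Minkowski problem}, arXiv:2307.12107.
\bibitem{BS} K. J. B\"or\"oczky, C. Saroglou, \emph{Uniqueness when the $L_p$ curvature is close to be a constant for $p\in[0,1)$}, Calc. Var. Partial Differential Equations 63 (2024).
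\bibitem{BMS} L. Brasco, R. Magnanini, P. Salani, \emph{The location of the hot spot in a grounded convex conductor}, Indiana Univ. Math. J. 60 (2011), 633--659.
\bibitem{BCD} S. Brendle, K. Choi, P. Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. 219 (2017), 1--16.
\bibitem{BIS} P. Bryan, M. N. Ivaki, J. Scheuer, \emph{A unified flow approach to smooth, even $L_p$-Minkowski problems}, Anal. PDE 12 (2019), 259--280.
\bibitem{C1} L. A. Caffarelli, \emph{A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity}, Ann. of Math. 131 (1990), 129--134.
\bibitem{C2} L. A. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation}, Ann. of Math. 131 (1990), 135--150.
\bibitem{CW} K.-S. Chou, X.-J. Wang, \emph{The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry}, Adv. Math. 205 (2006), 33--83.
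\bibitem{CG} B. Chow, R. Gulliver, \emph{Aleksandrov reflection and nonlinear evolution equations, I: The $n$-sphere and $n$-ball}, Calc. Var. Partial Differential Equations 4 (1996), 249--264.
\bibitem{DL} S. Ding, G. Li, \emph{A class of curvature flows expanded by support function and curvature function}, arXiv:2003.08570.
\bibitem{Gerhardt} C. Gerhardt, \emph{Non-scale-invariant inverse curvature flows in Euclidean space}, Calc. Var. Partial Differential Equations 49 (2014), 471--489.
\bibitem{GN} P. Guan, L. Ni, \emph{Entropy and a convergence theorem for Gauss curvature flow in high dimension}, J. Eur. Math. Soc. 19 (2017), 3735--3761.
\bibitem{GLW} Q. Guang, Q.-R. Li, X.-J. Wang, \emph{The $L_p$-Minkowski problem with super-critical exponents}, arXiv:2203.05099.
\bibitem{Ivaki15} M. N. Ivaki, \emph{Convex bodies with pinched Mahler volume under the centro-affine normal flows}, Calc. Var. Partial Differential Equations 54 (2015), 831--846.
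\bibitem{Ivaki16} M. N. Ivaki, \emph{Deforming a hypersurface by Gauss curvature and support function}, J. Funct. Anal. 271 (2016), 2133--2165; arXiv:1501.05456.
\bibitem{IS} M. N. Ivaki, A. Stancu, \emph{Volume preserving centro-affine normal flows}, Comm. Anal. Geom. 21 (2013), 671--685.
\bibitem{Krylov} N. V. Krylov, \emph{Nonlinear elliptic and parabolic equations of the second order}, Reidel, 1987.
\bibitem{LSW} Q.-R. Li, W. Sheng, X.-J. Wang, \emph{Flow by Gauss curvature to the Aleksandrov and dual Minkowski problems}, J. Eur. Math. Soc. 22 (2020), 893--923.
\bibitem{Lutwak} E. Lutwak, \emph{The Brunn--Minkowski--Firey theory I: Mixed volumes and the Minkowski problem}, J. Differential Geom. 38 (1993), 131--150.
\bibitem{Schneider} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem{SY1} W. Sheng, C. Yi, \emph{An anisotropic shrinking flow and $L_p$ Minkowski problem}, arXiv:1905.04679.
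\bibitem{SY2} W. Sheng, C. Yi, \emph{A class of anisotropic expanding curvature flows}, arXiv:1905.04713.
\bibitem{Smoczyk} K. Smoczyk, \emph{Starshaped hypersurfaces and the mean curvature flow}, Manuscripta Math. 95 (1998), 225--236.
\bibitem{Stancu} A. Stancu, \emph{Centro-affine invariants for smooth convex bodies}, Int. Math. Res. Not. (2012), 2289--2320.
\bibitem{Tso} K. Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. 38 (1985), 867--882.
\end{thebibliography}

\end{document}
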